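\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PC}{\mathbb{P}_{\C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{On compact K\"ahler manifolds modelled on $\mathbb{P}^n_{\mathbb{C}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

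\begin{abstract}
We classify the compact K\"ahler manifolds that carry a holomorphic projective structure. In dimension $n\ge2$ they are the quotients of four domains: projective space, affine space, the ball and, for odd $n$ only, the product of a half-plane with $\C^{n-1}$. This was known for K\"ahler--Einstein manifolds, by Kobayashi and Ochiai, and for algebraic manifolds, by Jahnke and Radloff. We show that the fourth family has non-algebraic members in every odd dimension, and we find all holomorphic projective connections on the manifolds of the list. It follows that in even dimension a complex Kleinian group with compact K\"ahler quotient is complex hyperbolic or virtually affine.
\end{abstract}

\maketitle

\section*{Introduction}

By the uniformization theorem, every compact Riemann surface is the quotient of a domain in $\PC^1$ by a group of M\"obius transformations. It therefore has a \emph{projective structure}. In dimension $n$ this means an atlas with values in $\PC^n$ whose changes of coordinates lie in $\PSL(n+1,\C)$. Such an atlas exists on every quotient $\Omega/\Gamma$ of a domain $\Omega\subset\PC^n$ by a projective group acting freely and properly discontinuously. For $n\geq 2$ its existence is a strong restriction.

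The problem of finding the compact K\"ahler manifolds with a projective structure goes back to Kobayashi and Ochiai \cite{KO}. They solved it for surfaces and for K\"ahler--Einstein manifolds. In both cases the answer consists of $\PC^n$, the finite \'etale quotients of complex tori and the quotients of the ball. Jahnke and Radloff \cite{JR1} discovered a fourth kind of example in dimension three, fibred by abelian surfaces over a Shimura curve. They later classified the \emph{algebraic} manifolds with a projective structure in every dimension \cite{JR2}. Their method goes through the Iitaka fibration and Koll\'ar's work on abelian group schemes \cite{Ko}. To our knowledge the K\"ahler case has remained open, and we settle it here.

Our description of the fibred case resembles, and borrows a term from, the work of Cano and Seade \cite{CS} on $\PC^2$. They prove that an infinite group acting properly discontinuously and cocompactly on a domain of the plane is complex hyperbolic or virtually affine. When the domain is fibred, they project it from an invariant point onto a line. They then study separately the induced group of M\"obius transformations, the \emph{control group}, and the kernel of the projection. In the plane the fibration is supplied by the classification of projective structures on surfaces \cite{KO,Kl1}. In higher dimensions it has to be constructed.

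Let $\HH$ be the upper half-plane, put $g=n-1$ and set
$$\mathbb S^n=\{[\tau:z:1]\in\PC^n:\ \tau\in\HH,\ z\in\C^{g}\}\cong\HH\times\C^{g}.$$
Let $\G_n$ be the group of projective transformations
\begin{equation*}
(\tau,z)\longmapsto\Big(\frac{a\tau+b}{c\tau+d}\,,\ \frac{uz+p\tau+q}{c\tau+d}\Big),\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL(2,\R),
\end{equation*}
with $u\in \mathrm O(g)$ and $p,q\in\R^g$. Projection from the invariant subspace $\{[0:z:0]\}$ gives a homomorphism $\Pi:\G_n\to\PSL(2,\R)$. For $\Gamma\subset\G_n$ we call $\Pi(\Gamma)$ its control group. All manifolds below are connected.

The main result is the following.

\begin{Thm}\label{t:1}
A compact K\"ahler manifold $M$ of dimension $n\ge2$ has a projective structure if and only if it is biholomorphic to one of the following, where $\Gamma$ acts freely, properly discontinuously and cocompactly:
\begin{enumerate}
\item $\PC^n$;
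\item $\C^n/\Gamma$, with $\Gamma\subset \mathrm U(n)\ltimes\C^n$;
\item $\HH^n_\C/\Gamma$, with $\Gamma\subset\PU(n,1)$;
\item $\mathbb S^n/\Gamma$, with $\Gamma\subset\G_n$ and $n$ odd. Here the control group is discrete and cocompact, and the kernel of $\Pi|_\Gamma$ is virtually $\Z^{2n-2}$.
\end{enumerate}
\end{Thm}

The fibration comes from a statement that has nothing to do with $\PC^n$. Its hypothesis on $T_M$ holds for every manifold locally modelled on a complex homogeneous space.

\begin{Thm}\label{t:2}
Let $M$ be a compact K\"ahler manifold without rational curves, whose tangent bundle is a holomorphic quotient of a flat bundle. Then $M$ has a non-singular holomorphic foliation $\F$, of some codimension $b$ with $0\le b\le \dim M$, such that:
\begin{enumerate}
\item every leaf is a finite \'etale quotient of a compact complex torus and has finite holonomy;
\item the determinant of the conormal bundle of $\F$ has Kodaira dimension at least $b$.
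\end{enumerate}
\end{Thm}

Compare H\"oring's theorem \cite{Ho} on algebraic manifolds with nef cotangent bundle, which assumes that the canonical bundle is semiample.

A projective structure is the same as a flat holomorphic projective connection (see Section \ref{s:prel}). The next theorem lists all such connections, flat or not, on the manifolds of Theorem \ref{t:1}.

\begin{Thm}\label{t:3}
Let $M$ be as in Theorem \ref{t:1}.
\begin{enumerate}
\item In cases {\rm(1)} and {\rm(3)} the standard projective connection is the only one.
\item In case {\rm(2)} every projective connection lifts to a translation invariant one on $\C^n$.
\item In case {\rm(4)} every projective connection is flat. It has a developing map $(\tau,z)\mapsto(\tau,z+f(\tau))$, with $f:\HH\to\C^{n-1}$ holomorphic.
\end{enumerate}
\end{Thm}

The first two statements are known (see \cite{KO,MY,Kl2}). For algebraic threefolds the flatness in the third is due to Biswas and Dumitrescu \cite{BD}. We do not decide here whether a K\"ahler manifold outside the list can carry a non-flat projective connection.

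The K\"ahler list is strictly longer than the algebraic one, even if tori are left aside:

\begin{Thm}\label{t:4}
For every odd $n\ge3$ there are manifolds of type {\rm(4)} that are not algebraic.
\end{Thm}

We record two consequences.

\begin{Cor}\label{c:1}
The three families of Kobayashi and Ochiai exhaust the compact K\"ahler $n$-manifolds with a projective structure, $n\geq2$, if and only if $n$ is even.
\end{Cor}

\begin{Cor}\label{c:2}
Let $\Gamma\subset\PSL(n+1,\C)$, $n\ge2$, be an infinite group acting freely and properly discontinuously on a domain $\Omega$, with compact K\"ahler quotient. Then one of the following holds:
\begin{enumerate}
\item $\Omega$ is projectively equivalent to the ball and $\Gamma$ is complex hyperbolic;
\item $\Gamma$ is virtually abelian, and so a subgroup of finite index preserves an affine chart;
\item $n$ is odd, $\Omega$ is projectively equivalent to $\mathbb S^n$, and $\Gamma$ induces a cocompact Fuchsian group on $\HH$.
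\end{enumerate}
\end{Cor}

Thus for K\"ahler quotients the dichotomy of \cite{CS} holds in every even dimension.

Let us outline the proof of Theorem \ref{t:1}. The semisimple part of the holonomy gives a fibration of $M$ over a variety of general type \cite{CCE}, whose general fibres are quotients of tori. The first difficulty is to rule out degenerate fibres without using algebraic geometry on $M$. We do this with a Harnack inequality for holomorphic tensors along the fibres, which bounds the derivative of the field of tangent planes. The second difficulty is that the projective structure need not descend to the base, and the fibration need not have a section. The K\"ahler form provides local sections, unique up to real translations. Averaging over the rotations about these sections gives a new projective connection that does respect the fibration. A Chern class computation then shows that the base is a point, a curve or all of $M$. Over a curve, the Schwarz lemma identifies the family of tori and the control group. This last step is the equality case of the Arakelov inequality, studied by Viehweg and Zuo \cite{VZ} and used in \cite{JR2}.

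Section \ref{s:prel} collects the tools. Theorem \ref{t:2} is proved in Section \ref{s:tori}. Sections \ref{s:trans} and \ref{s:control} analyse the fibred case, Section \ref{s:proofs} contains the proofs of Theorems \ref{t:1} and \ref{t:3}, and Section \ref{s:ex} gives the examples.

\section{Preliminaries on projective connections and flat bundles}\label{s:prel}

A \emph{projective connection} is a collection of local torsion-free holomorphic connections on $T_M$ which differ, on overlaps, by tensors
\begin{equation}\label{e:ups}
(v,w)\longmapsto\upsilon(v)w+\upsilon(w)v,
\end{equation}
where $\upsilon$ is a holomorphic $1$-form. Collections that differ by such tensors are identified. We use the following facts from \cite{KO}.

The projective connections on a manifold, if there are any, form an affine space over the holomorphic sections of $(S^2\Omega^1\otimes T)_0$, the trace-free part. In particular they can be averaged. In given coordinates each has a unique representative with trace-free Christoffel symbols. The representatives for two coordinate systems differ by \eqref{e:ups}, with $\upsilon$ a constant multiple of $d\log J$, where $J$ is the Jacobian of the change. Projective structures correspond bijectively to the projective connections that are locally isomorphic to that of $\C^n$. These are called \emph{flat}.

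If $M$ has a projective structure, the local projective vector fields form a local system with fibre $\mathfrak{sl}(n+1,\C)$. Evaluation exhibits $T_M$ as a quotient of the associated flat bundle.

The first lemma is well known; see \cite{BM} for a much more general statement.

\begin{lemma}\label{l:rat}
A compact K\"ahler manifold $M$ with a projective structure and a rational curve is $\PC^n$.
\end{lemma}

\begin{proof}
A non-constant map $f:\PC^1\to M$ lifts to the universal cover. Composing with the developing map gives a non-constant map $\delta:\PC^1\to\PC^n$, and $f^*T_M=\delta^*T_{\PC^n}$ is ample. Hence $M$ is rationally connected, and so simply connected \cite{Ca}. The developing map is then a covering $M\to\PC^n$.
\end{proof}

\begin{theorem}[Demailly--Peternell--Schneider \cite{DPS}]\label{t:dps}
On a compact K\"ahler manifold $Z$:
\begin{enumerate}
\item Quotients and extensions of nef bundles are nef. A subbundle of a nef bundle with trivial quotient is nef. Nefness can be tested on a finite \'etale cover.
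\item If $T_Z$ is nef, then a finite \'etale cover of $Z$ is a smooth fibration over a torus with Fano fibres.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:solv}
Let $\mathcal E$ be a flat bundle with solvable monodromy on a compact K\"ahler manifold. Then $\mathcal E$ is nef, and a holomorphic section of $\mathcal E$ is either zero or nowhere zero.
\end{lemma}

\begin{proof}
By the Lie--Kolchin theorem, on a finite \'etale cover $\mathcal E$ is an iterated extension of flat line bundles. These have zero real Chern class, so they carry flat Hermitian metrics. This gives nefness. A non-zero section induces a non-zero section of one of these line bundles, and the latter has constant norm.
\end{proof}

\begin{lemma}\label{l:torus}
Let $M$ be as in Theorem \ref{t:2}, with $T_M$ a quotient of the flat bundle $\A$. Let $\varphi:F\to M$ be an immersion of a compact complex manifold with trivial normal bundle. If $\varphi^*\A$ has solvable monodromy, then $F$ is a finite \'etale quotient of a torus.
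\end{lemma}

\begin{proof}
The manifold $F$ is K\"ahler. By Lemma \ref{l:solv} and Theorem \ref{t:dps}(1), the bundles $\varphi^*\A$, $\varphi^*T_M$ and $T_F$ are nef. Fano manifolds of positive dimension contain rational curves and $F$ contains none, so Theorem \ref{t:dps}(2) concludes the proof.
\end{proof}

We shall use two more results.

\begin{theorem}[Campana--Claudon--Eyssidieux \cite{CCE}]\label{t:cce}
Let $M$ be a compact K\"ahler manifold. Let $\rho$ be a representation of $\pi_1(M)$ with torsion-free, Zariski dense image in a complex semisimple group. Then there is a holomorphic map $sh:M\to Y$ with connected fibres onto a normal projective variety of general type, with the following property. A holomorphic map from a compact complex manifold $Z$ to $M$ has image in a fibre of $sh$ if and only if $\rho$ is trivial on $\pi_1(Z)$.
\end{theorem}

\begin{theorem}[Pereira \cite{Pe}]\label{t:pe}
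If a non-singular holomorphic foliation of a compact K\"ahler manifold has one compact leaf with finite holonomy, then all its leaves are compact with finite holonomy.
\end{theorem}

\section{Foliations by tori}\label{s:tori}

This section is devoted to Theorem \ref{t:2}. Let $\A$ be a flat bundle mapping onto $T_M$. Let $G$ be the identity component of the Zariski closure of its monodromy, and let $R$ be the radical of $G$. By Selberg's lemma there is a finite Galois cover $M'\to M$ whose monodromy lies in $G$ and has torsion-free image in $G/R$. Let $sh:M'\to Y$ be the map given by Theorem \ref{t:cce} for this image. We put $b=\dim Y$ and $g=\dim M-b$, and we fix a K\"ahler metric on $M'$.

On any compact manifold that maps into a fibre of $sh$, the bundle $\A$ has solvable monodromy. Let $Y^0$ be a smooth dense Zariski open subset of $Y$ over which $sh$ is a submersion, and put $U=sh^{-1}(Y^0)$. By Lemma \ref{l:torus}, each fibre $F\subset U$ is a quotient of a torus. Let $\varphi:A\to F$ be the covering that corresponds to the translation subgroup of $\pi_1(F)$. The fibres in $U$ are diffeomorphic, so the degree $d$ of $\varphi$ does not depend on $F$.

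\begin{lemma}\label{l:harnack}
There is a constant $C$, independent of the fibre $F\subset U$, such that
$$\sup_A|s|\le C\inf_A|s|$$
for every holomorphic section $s$ of $\varphi^*T_{M'}$ or of $\varphi^*\Omega^q_{M'}$, $1\le q\le \dim M$.
\end{lemma}

\begin{proof}
Consider first $\mathcal W=\Omega^q_{M'}$, which is a subbundle of the flat bundle $\Lambda^q\A^*$. If the assertion fails, there are fibres $F_j$ and sections $s_j$ over the corresponding tori $A_j$ with $\sup|s_j|=1$ and $\inf|s_j|\to0$.

View $s_j$ as a map from $A_j$ to the total space of $\mathcal W$, and call its image $Z_j$. The total space is open in the compact K\"ahler manifold $\mathbb P(\mathcal W\oplus\mathcal O)$. The cycle $s_{j*}[A_j]$ is homologous to $d[F_j]$ in the zero section, so the volume of $Z_j$ is bounded. By Bishop's theorem \cite{Bi}, a subsequence converges in the Hausdorff sense to a compact analytic set $Z$.

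The set $Z$ is connected and lies in the unit ball bundle of $\mathcal W$. It contains a vector of norm $1$ and a vector of norm $0$. Its projection to $M'$ lies in a single fibre of $sh$.

Let $Z'$ be an irreducible component of $Z$, and take a K\"ahler desingularization of it. On this manifold the pull-back of $\Lambda^q\A^*$ has solvable monodromy, and it has a tautological holomorphic section. By Lemma \ref{l:solv}, $Z'$ is either contained in the zero section or disjoint from it. This contradicts the connectedness of $Z$.

Now let $s$ be a section of $\varphi^*T_{M'}$. The bundle $\varphi^*K_{M'}$ is trivial, since the tangent and normal bundles of $A$ are. Let $\sigma$ be a trivializing section. The first part applies to $\sigma$ and to $i_s\sigma$, and $|i_s\sigma|=|s|\,|\sigma|$.
\end{proof}

\begin{lemma}\label{l:extend}
The subbundle $P=\ker d(sh)$ of $T_U$ extends to an integrable holomorphic subbundle of $T_{M'}$.
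\end{lemma}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection. We bound the second fundamental form of $P$ uniformly on $U$. In what follows, $C$ denotes constants that do not depend on the point.

Take $x\in U$, and let $F$ be the fibre through $x$. Every covector at $x$ that annihilates $P$ is the value of a closed holomorphic form $\beta=sh^*(dt)$ defined near $F$, where $t$ is a local function on $Y^0$. Lemma \ref{l:harnack} gives $|\beta|\le C|\beta(x)|$ on $F$.

Let $\phi:\C^g\to F$ be the universal covering, normalized so that $\phi(0)=x$ and $d\phi_0$ is an isometry. The constant vector fields on $\C^g$ descend to $A$. By Lemma \ref{l:harnack} again, $|d\phi|\le C$ everywhere. Hence $\phi$ maps a ball of fixed radius about $0$ into a chart of a fixed finite atlas. Cauchy's estimate for the components of $\beta\circ\phi$ gives
$$|\nabla_v\beta|\le C\,|v|\,|\beta(x)|\qquad\text{for } v\in P_x.$$

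Now let $v$ be a local section of $P$, and let $w\in T_xM'$ be arbitrary. Since $\beta(v)=0$, $d\beta=0$ and $\nabla$ is torsion-free,
$$\beta(\nabla_wv)=-(\nabla_w\beta)(v)=-(\nabla_v\beta)(w).$$
Therefore $|\beta(\nabla_wv)|\le C|v|\,|w|\,|\beta(x)|$, which is the required bound.

Thus $P$, as a section of the Grassmann bundle of $T_{M'}$, has bounded derivative on $U$. The complement of $U$ is a proper analytic subset. So two points of $U$ are joined inside $U$ by paths whose length is arbitrarily close to their distance. It follows that $P$ is Lipschitz and extends continuously to $M'$. The extension is holomorphic by Riemann's theorem, and integrable by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Lemma \ref{l:extend} gives a non-singular foliation of $M'$. The fibres in $U$ are compact leaves without holonomy. By Theorem \ref{t:pe}, all leaves are compact with finite holonomy. By continuity, $sh$ is constant on each leaf. The holonomy cover of a leaf has trivial normal bundle, so it is a quotient of a torus by Lemma \ref{l:torus}. This proves (1) on $M'$.

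Pluricanonical forms on a desingularization of $Y$ pull back to holomorphic sections of powers of $\Omega^b_{M'}$. On $U$, and hence everywhere, these take values in the powers of the determinant of the conormal bundle. Since $Y$ is of general type, this proves (2) on $M'$.

Finally, a deck transformation conjugates the monodromy by an element that normalizes $G$ and $R$. So it permutes the fibres in general position, and the foliation descends to $M$. Properties (1) and (2) descend with it.
\end{proof}

\section{Translations and dilations along the leaves}\label{s:trans}

Let $(M,\omega)$ be a compact K\"ahler manifold with a foliation $\F$ as in Theorem \ref{t:2}. Assume that the dimension $g$ and the codimension $b$ of $\F$ are both positive. Write $T_\F$ and $N$ for its tangent and normal bundles. The aim of this section is:

\begin{proposition}\label{p:conn}
If $M$ has a projective connection, then $T_\F^{\otimes(b+1)}\otimes\det N^*$ has a holomorphic connection.
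\end{proposition}

By Reeb stability, each leaf has a neighbourhood with a finite \'etale cover $X$ that is a proper holomorphic submersion over a ball $\Delta\subset\C^b$, with fibres covering leaves. Passing to a further finite cover, we may take the central fibre to be a torus. After shrinking $\Delta$, all fibres are tori and there is a section. Hence
$$X=(\Delta\times\C^g)/\Lambda,$$
where $\Lambda\cong\Z^{2g}$ is a group of holomorphic maps $\lambda:\Delta\to\C^g$ whose values at each point form a lattice. The group acts by the translations
$$T_\lambda(t,z)=(t,z+\lambda(t)).$$
We call the resulting map $\Delta\times\C^g\to M$ a \emph{torus chart}. The map $T_\lambda$ also makes sense for $\lambda$ in $\Lambda_\R=\Lambda\otimes\R$ or in $\Lambda_\C=\Lambda\otimes\C$.

\begin{lemma}\label{l:adapted}
One can cover $M$ by torus charts, and choose symplectic forms $Q$ on the spaces $\Lambda_\R$, so that:
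\begin{enumerate}
\item for each $t$, the form induced by $Q$ on $\C^g$ through $\lambda\mapsto\lambda(t)$ is positive of type $(1,1)$;
\item every change of coordinates between these charts has the form $T_\mu\circ L$, where $\mu\in\Lambda'_\R$ and $L(t,z)=(t'(t),B(t)z)$ induces a symplectic isomorphism $\Lambda_\R\to\Lambda'_\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real torus $\Lambda_\R/\Lambda$ acts on $X$ by biholomorphisms. Average the pull-back of $\omega$ over this action, to get an invariant K\"ahler form $\bar\omega$. Let $\xi_\lambda$ be the real vector field that generates the translations in the direction $\lambda\in\Lambda_\R$. The $1$-forms $i_{\xi_\lambda}\bar\omega$ are closed. The functions $Q(\lambda,\lambda')=\bar\omega(\xi_\lambda,\xi_{\lambda'})$ are constant, because the fields $\xi_\lambda$ commute. This defines $Q$ and proves (1).

The common kernel of the forms $i_{\xi_\lambda}\bar\omega$ is integrable. It is the orthogonal complement of $T_\F$ for $\bar\omega$, so it is complex. Its leaves, which we call \emph{horizontal}, are thus complex submanifolds transverse to $\F$. They are permuted by $\Lambda_\R$. Shrink $\Delta$ and translate by a holomorphic section so that $\{z=0\}$ is horizontal. The horizontal leaves are then the graphs of the elements of $\Lambda_\R$.

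Consider two such charts $X,X'$ and a point of $X\times_MX'$. Near the two fibres in question, the component through this point is a finite \'etale cover of both $X$ and $X'$. It is therefore a family of tori. Holomorphic maps between tori are affine. Hence the change of coordinates is $(t,z)\mapsto(t'(t),B(t)z+\mu(t'))$ with $\mu$ holomorphic, and $B$ maps a subgroup of finite index of $\Lambda$ into $\Lambda'$.

The average $\bar\omega$ is unchanged if $\Lambda$ is replaced by a subgroup of finite index. So the change of coordinates preserves $\bar\omega$, the form $Q$ and the horizontal leaves. The image of $\{z=0\}$ is horizontal, and therefore $\mu\in\Lambda'_\R$.
\end{proof}

We call these charts \emph{adapted}. In them the fields $\xi_\lambda$ frame the real bundle underlying $T_\F$, with constant transition matrices. So this real bundle is flat.

\begin{lemma}\label{l:inv}
Let $\nabla$ be a projective connection on $M$. In a torus chart, $\nabla$ is invariant under $T_\lambda$ for all $\lambda\in\Lambda_\C$.
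\end{lemma}

\begin{proof}
The maps $T_\lambda$ have Jacobian $1$. So the trace-free representative of $\nabla$ is invariant under $\Lambda$. Its symbols at $(t,z_0+\lambda(t))$ are then given by the usual transformation law. This is a polynomial expression in the symbols at $(t,z_0)$ and in the first two derivatives of $\lambda$.

Let $t$ range over a compact set. Every $z$ can be written as $z_0+\lambda(t)$, with $z_0$ bounded and $\lambda\in\Lambda$ of norm $O(1+|z|)$. The symbols thus have polynomial growth in $z$, and by Liouville's theorem they are polynomials in $z$. Consequently, at each point, $T_\lambda^*\nabla-\nabla$ is a polynomial function of $\lambda\in\Lambda_\C$. It vanishes on $\Lambda$, which is Zariski dense in $\Lambda_\C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conn}]
In an adapted chart put $D_c(t,z)=(t,cz)$, and define
$$\nabla^0=\frac1{2\pi}\int_0^{2\pi}D_{e^{i\theta}}^*\nabla\,d\theta .$$
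This is a projective connection on $\Delta\times\C^g$, invariant under $D_c$ for $|c|=1$. Since $D_cT_\lambda D_c^{-1}=T_{c\lambda}$, Lemma \ref{l:inv} shows that each $D_c^*\nabla$ is invariant under all the $T_\lambda$. Hence so is $\nabla^0$.

\smallskip
\emph{Claim 1. The connections $\nabla^0$ define a projective connection on $M$.} Let $T_\mu\circ L$ be a change of coordinates, and let $\nabla'$ denote $\nabla$ in the second chart. We have $\nabla=L^*T_\mu^*\nabla'=L^*\nabla'$. As $L$ commutes with the dilations, it follows that $\nabla^0=L^*\nabla'^0=L^*T_\mu^*\nabla'^0$.

\smallskip
\emph{Claim 2. The trace-free representative of $\nabla^0$ preserves $T_\F$.} This representative is invariant under $D_c$, whose Jacobian is constant. Consider a symbol whose upper index is a $t$-index and which has at least one lower $z$-index. Under $D_c$, its homogeneous part of degree $m$ in $z$ is multiplied by $c^{m+1}$ or $c^{m+2}$. All these symbols therefore vanish, which is the claim.

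\smallskip
In each chart we now have connections on $T_\F$ and on $N$. The Jacobian of a change of coordinates depends only on $t$. So two representatives differ by \eqref{e:ups} with a form $\upsilon$ that vanishes on $T_\F$. Such a change adds $\upsilon\otimes\id$ to the connection on $T_\F$, and $(b+1)\upsilon$ to the connection on $\det N$. The induced connections on $T_\F^{\otimes(b+1)}\otimes\det N^*$ therefore agree.
\end{proof}

\section{The control group}\label{s:control}

We keep the notation of Section \ref{s:trans} and put $n=g+b$. The fibred case is described by the following result.

\begin{theorem}\label{t:fibred}
If $M$ has a projective connection and $g,b>0$, then $b=1$ and $M$ is of type {\rm(4)} in Theorem \ref{t:1}.
\end{theorem}

In an adapted chart, choose a symplectic basis of $\Lambda_\R$. By Lemma \ref{l:adapted}(1) and the Riemann relations, after a change $z\mapsto B(t)z$ this basis consists of the columns of $(I,Z(t))$. Here $Z(t)$ is symmetric and $\im Z(t)>0$. The period map $Z$ is holomorphic, and is well defined up to the action of $\mathrm{Sp}(2g,\R)$. The form $Q$ gives $T_\F$ the Hermitian metric $(\im Z)^{-1}$. Hence $c_1(T_\F^*)$ is represented by the global form
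$$\eta=-\frac i{2\pi}\,\partial\bar\partial\log\det\im Z\ \ge0 .$$
Put $\kappa=c_1(N^*)\in H^2(M,\R)$.

\begin{lemma}\label{l:b1}
We have $b=1$, $\kappa\ne0$ and $[\eta]=\frac g2\kappa$.
\end{lemma}

\begin{proof}
On a compact K\"ahler manifold, a bundle with a holomorphic connection has zero real Chern classes \cite{At}. Proposition \ref{p:conn} then gives $\ch(T_\F)^{b+1}e^{\kappa}=g^{b+1}$, that is,
$$\ch(T_\F)=g\,e^{-\kappa/(b+1)} .$$
In degree two this says that $[\eta]=g\kappa/(b+1)$, so $\kappa$ is nef. The real bundle underlying $T_\F$ is flat, so $2\,\ch_2(T_\F)=p_1(T_\F)=0$. Hence $\kappa^2=0$.

The numerical dimension of a nef line bundle is at least its Kodaira dimension (see \cite{De}). By Theorem \ref{t:2}(2) we get $\kappa^b\neq0$. Therefore $b=1$.
\end{proof}

The space of leaves is thus a compact complex orbifold of dimension one. Its canonical class pulls back to $\kappa$, which is nef and non-zero, so it has positive degree. The orbifold is therefore $\HH/\Sigma$ for a cocompact Fuchsian group $\Sigma$. From now on the coordinate $t$ of each adapted chart is a local lift $\tau$ to $\HH$. The Poincar\'e metric shows that $\kappa/2$ is represented by
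$$\eta_1=-\frac i{2\pi}\,\partial\bar\partial\log\im\tau .$$

\begin{lemma}\label{l:period}
In each adapted chart the symplectic basis can be chosen so that $Z(\tau)=\tau I$.
\end{lemma}

\begin{proof}
Every point of $\HH$ has a neighbourhood that is the base of an adapted chart. On overlaps the period maps differ by elements of $\mathrm{Sp}(2g,\R)$. Hence a germ of $Z$ continues analytically along every path, and defines a holomorphic map from $\HH$ to the Siegel half-space.

Fix $\tau_0\in\HH$. Using automorphisms and Cayley transforms, turn $Z$ into a map $W$ from the unit disc to the symmetric matrices of operator norm less than $1$, with $\tau_0$ corresponding to $0$ and $W(0)=0$. At this point
$$\eta=\operatorname{tr}\big(W'(0)W'(0)^*\big)\,\eta_1 .$$
The Schwarz lemma gives $\|W(w)/w\|\le1$. So $\eta\le g\eta_1$ at $\tau_0$, with equality only if $W'(0)$ is unitary.

By Lemma \ref{l:b1} the non-negative form $g\eta_1-\eta$ on $M$ is exact. Its product with $\omega^{n-1}$ has integral zero, so it vanishes. Thus $W'(0)$ is unitary. The function $\operatorname{tr}(W'(0)^*W(w)/w)$ has modulus at most $g$ and equals $g$ at the origin. By the maximum principle it is constant, and this forces $W(w)=wW'(0)$. A symmetric unitary matrix has the form $uu^{t}$ with $u$ unitary. So up to automorphisms of the Siegel half-space, $Z(\tau)=\tau I$.
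\end{proof}

\begin{lemma}\label{l:metric}
The group $\G_n$ acts transitively on $\mathbb S^n$ and preserves a K\"ahler metric.
\end{lemma}

\begin{proof}
Transitivity is clear. Write $z=p\tau+q$ with $p,q\in\R^g$. The closed form $\sum dq_j\wedge dp_j$ is invariant under $\G_n$. It is positive of type $(1,1)$ on each slice $\{\tau\}\times\C^g$, and its kernel is tangent to the complex curves on which $p$ and $q$ are constant. Its sum with $\eta_1$ is an invariant K\"ahler form.
\end{proof}

The parity statement below rests on a standard argument from the theory of Shimura curves; compare \cite{VZ,JR2}.

\begin{lemma}\label{l:parity}
Let $\Gamma\subset\G_n$ have a discrete cocompact control group, and suppose that its translations $z\mapsto z+p\tau+q$ form a lattice $\Lambda$ in $\R^{2g}$. Then $g$ is even.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts by conjugation on $\Lambda_\R=\R^2\otimes\R^g$, through $\SL(2,\R)\cdot\mathrm O(g)$, and preserves $\Lambda$. The Lie algebra $\mathfrak g\subset\mathfrak{sl}(2,\R)\oplus\mathfrak o(g)$ of the Zariski closure of its image is defined over $\Q$. It maps onto the first summand. Every homomorphism from $\mathfrak{sl}(2,\R)$ to $\mathfrak o(g)$ is zero. By Levi's theorem, $\mathfrak s=\mathfrak{sl}(2,\R)\oplus0$ is thus an ideal of $\mathfrak g$.

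Each Galois conjugate of $\mathfrak s_\C$ is a simple ideal of $\mathfrak g_\C$ that acts on $\Lambda_\C$ as a sum of standard representations. If one of them differs from $\mathfrak s_\C$, it commutes with $\mathfrak s_\C$. It then acts on the factor $\C^g$ as a sum of standard representations, and $g$ is even.

Otherwise $\mathfrak s$ is defined over $\Q$, and generates a quaternion algebra $D\subset\mathrm{End}(\Lambda\otimes\Q)$. The control group acts on $\mathfrak s$ preserving the lattice $\mathfrak s\cap\mathrm{End}(\Lambda)$. If $D$ were split, the control group would be virtually contained in a conjugate of $\PSL(2,\Z)$, and could not be cocompact. So $D$ is a division algebra, and $4$ divides $2g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fibred}]
By Lemma \ref{l:period}, the adapted charts can be taken to be open subsets of $\mathbb S^n$, with
$$\Lambda_\R=\{p\tau+q:\ p,q\in\R^g\}$$
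and $Q=\sum dq_j\wedge dp_j$. Consider a change of coordinates $T_\mu\circ L$. We have $T_\mu\in\G_n$, and $L$ acts on $\tau$ by an element of $\PSL(2,\R)$. After composing with an element of $\G_n$, which preserves $\Lambda_\R$ and $Q$, we may assume that $L(\tau,z)=(\tau,B(\tau)z)$.

Since $L$ preserves $\Lambda_\R$, both $B(\tau)$ and $\tau B(\tau)$ are real polynomials of degree at most one. So $B$ is a constant real matrix. It preserves $Q$, so it is orthogonal. Thus every change of coordinates lies in $\G_n$.

The compact manifold $M$ therefore has a $(\G_n,\mathbb S^n)$-structure. By Lemma \ref{l:metric} this structure is Riemannian, hence complete, and $M=\mathbb S^n/\Gamma$ with $\Gamma\subset\G_n$.

The space of leaves is $\HH/\Pi(\Gamma)$, and the changes of the coordinate $\tau$ lie in $\Sigma$. So the control group is discrete and cocompact. The leaves are compact, so the kernel of $\Pi|_\Gamma$ acts on each slice as a Euclidean crystallographic group. By Bieberbach's theorem its translations form a lattice, of finite index in this kernel. Lemma \ref{l:parity} shows that $n=g+1$ is odd.
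\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:1}]
Each manifold in the list is a quotient of a domain of $\PC^n$ by a projective group, so it has a projective structure. Each is K\"ahler; in case (4) this is Lemma \ref{l:metric}.

Conversely, let $M$ be a compact K\"ahler manifold with a projective structure. By Lemma \ref{l:rat} we may assume that $M$ has no rational curves. Theorem \ref{t:2} applies and leaves three cases.

\smallskip
\emph{Case} 1: $b=0$. Then $M$ is a single leaf, and it is of type (2).

\smallskip
\emph{Case} 2: $b=n$. Then $K_M$ is big, so the K\"ahler manifold $M$ is algebraic. As $M$ has no rational curves, $K_M$ is nef by Mori's theorem, and then semiample. The exceptional locus of the map to the canonical model is covered by rational curves \cite{Ka}, so it is empty and $K_M$ is ample. By the theorem of Aubin and Yau, $M$ has a K\"ahler--Einstein metric of negative Ricci curvature. By \cite{KO}, a K\"ahler--Einstein metric on a compact manifold with a projective connection has constant holomorphic sectional curvature. So $M$ is of type (3).

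\smallskip
\emph{Case} 3: $0<b<n$. Then $M$ is of type (4), by Theorem \ref{t:fibred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
A projective connection differs from the standard one by a holomorphic section $S$ of $(S^2\Omega^1\otimes T)_0$.

On $\PC^n$ this is an irreducible homogeneous bundle of negative degree, so $S=0$. On a torus, $S$ is constant.

On a ball quotient, normalize the metric so that in a unitary frame
$$[\nabla_k,\nabla_{\bar l}]v^m=-(\delta_{kl}v^m+\delta^m_kv^l).$$
Since $S$ is trace-free, $\sum_k[\nabla_k,\nabla_{\bar l}]S^k_{ij}=-(n-1)S^l_{ij}$. Since $S$ is holomorphic, integration by parts gives
$$\int_M\sum_{i,j}\Big|\sum_k\nabla_kS^k_{ij}\Big|^2=-(n-1)\int_M|S|^2 .$$
Hence $S=0$.

Now let $M=\mathbb S^n/\Gamma$ be of type (4), so that $g\ge2$. By Lemma \ref{l:inv}, $S$ is invariant under the maps $z\mapsto z+p\tau+q$ for all $p,q\in\C^g$. Taking $p=0$ shows that $S$ depends only on $\tau$. Call a vector \emph{vertical} if $d\tau$ vanishes on it, and write $\partial=\partial/\partial\tau$. Differentiating the invariance with respect to $p$ gives
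\begin{equation}\label{e:S}
d\tau(S(v,w))\,p=d\tau(v)\,S(p,w)+d\tau(w)\,S(v,p)
\end{equation}
for every vertical $p$.

Take $v=\partial$ and $w$ vertical in \eqref{e:S}. We get $S(p,w)=\beta(w)p$, where $\beta(w)=d\tau(S(\partial,w))$. As $S$ is symmetric and $g\ge2$, it follows that $\beta=0$. So $S$ vanishes on pairs of vertical vectors.

Next take $v=w=\partial$. We get $S(\partial,p)=\frac c2p$, where $c=d\tau(S(\partial,\partial))$. The trace of $S(\partial,\cdot)$ is $c(1+g/2)$, so $c=0$.

Therefore $S=d\tau^2\otimes h(\tau)$ with $h:\HH\to\C^g$ holomorphic. Choose $f$ with $f''=h$. The pull-back of the standard connection by $(\tau,z)\mapsto(\tau,z+f(\tau))$ has exactly the symbols $S$. So the given connection is flat, and this map is a developing map for it.
\end{proof}

Corollary \ref{c:1} follows from Theorem \ref{t:1} and the examples of the next section. A manifold of type (4) belongs to none of the other families, since its universal cover is $\HH\times\C^{n-1}$.

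\begin{proof}[Proof of Corollary \ref{c:2}]
The quotient $M=\Omega/\Gamma$ has a projective structure whose developing map is the universal covering of $\Omega$, and whose holonomy group is $\Gamma$. As $\Gamma$ is infinite, $M$ is not $\PC^n$. If $M$ is of type (2), then $\Gamma$ is virtually abelian, and a subgroup of finite index preserves a hyperplane by the Lie--Kolchin theorem. If $M$ is of type (3) or (4), Theorem \ref{t:3} gives the developing map up to a projective transformation. It is a biholomorphism onto the ball in the first case. In the second it is a biholomorphism onto $\mathbb S^n$ that does not change $\tau$.
\end{proof}

\section{Kleinian groups with non-algebraic K\"ahler quotient}\label{s:ex}

Here we prove Theorem \ref{t:4}. We start from Kuga's families of abelian varieties, as in \cite{JR1,JR2}, and twist them by real cocycles.

Let $\mathcal O$ be a maximal order in an indefinite quaternion division algebra over $\Q$, regarded as a lattice in the real $2\times2$ matrices. Let $\Sigma$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $C=\HH/\Sigma$ is a compact curve, of genus $h\ge2$.

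Write $g=n-1=2m$. Identify the translation $z\mapsto z+p\tau+q$ with the $g\times2$ matrix $(p\ q)$, and let $\Lambda=\mathcal O^m$ be the resulting lattice of translations. Embed $\Sigma$ in $\G_n$ by taking $u=I$ and $p=q=0$. Conjugation by $\sigma\in\Sigma$ multiplies $(p\ q)$ on the right by $\sigma^{-1}$, so it preserves $\Lambda$. For a cocycle $c:\Sigma\to\Lambda_\R$ put
$$\Gamma_c=\{T_{\lambda+c(\sigma)}\circ\sigma:\ \lambda\in\Lambda,\ \sigma\in\Sigma\}\subset\G_n .$$
This group acts freely and properly discontinuously on $\mathbb S^n$. The quotient $M_c$ is a bundle of compact tori over $C$, so it is of type (4). The space $H^1(\Sigma,\Lambda_\R)$ has dimension $2g(2h-2)>0$. Theorem \ref{t:4} is thus a consequence of the following proposition.

\begin{proposition}
If $M_c$ is algebraic, then the class of $c$ lies in $H^1(\Sigma,\Lambda\otimes\Q)$.
\end{proposition}

\begin{proof}
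An algebraic $M_c$ contains an irreducible curve that maps onto $C$, say with degree $k$. For $\tau\in\HH$, this curve cuts $k$ points, counted with multiplicity, on the torus $\C^g/\Lambda(\tau)$. Their sum depends holomorphically on $\tau$. Since $\HH$ is simply connected, it lifts to a holomorphic map $f:\HH\to\C^g$.

Let $\sigma_*f$ be the map whose graph is the image under $\sigma$ of the graph of $f$. The invariance of the curve gives
$$f-\sigma_*f=k\,c(\sigma)+\lambda(\sigma),\qquad\lambda(\sigma)\in\Lambda .$$
The right-hand side is a cocycle $c'$ with values in $\Lambda_\R$, and hence $\lambda$ is a cocycle with values in $\Lambda$.

The values of $c'$ are polynomials of degree at most one in $\tau$. So the components of $f''$ are automorphic forms of weight $3$, and $c'$ is, up to sign, their cocycle of periods. By the Eichler--Shimura theorem \cite[Chapter 8]{Sh}, $H^1(\Sigma,\C^2)$ is the direct sum of the space of such period classes and its complex conjugate. A real period class is therefore zero. Hence $[c']=0$, and $[c]=-[\lambda]/k$ is rational.
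\end{proof}

\end{document}
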